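# Finite derivation type and higher finiteness properties of monoids and their Schützenberger groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Malheiro proved that a regular monoid with finitely many left and right ideals has finite derivation type (FDT) if and only if its maximal subgroups do. They also proved that FDT passes to subgroups of finite translational index. In the first theorem we replace regularity by finite presentability of the principal right ideals, with Schützenberger groups in place of maximal subgroups. We extend both theorems to all dimensions, using the property bi-$\mathrm{FP}_n$. We also show that, for monoids with finitely many left and right ideals, bi-$\mathrm{FP}_n$ always passes to Schützenberger groups when $n\le 3$, but not when $n\ge4$.

## 1. Introduction

A ring is *bi-$\mathrm{FP}_n$* if it is of type $\mathrm{FP}_n$ as a bimodule over itself. A monoid $M$ is bi-$\mathrm{FP}_n$ if $\mathbb ZM$ is. This implies left- and right-$\mathrm{FP}_n$, and for groups it is equivalent to $\mathrm{FP}_n$ [P]. For finitely presented monoids it is equivalent to the topological property bi-$\mathrm F_n$ [GS].

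A monoid with Squier's property FDT [SOK] is finitely presented and bi-$\mathrm{FP}_3$ [WP, KO]. The converse holds for groups [CO] but fails for monoids [PO].

### Previous results

Gray and Malheiro [GM] proved the following.

* **(GM1)** If $M$ has FDT, then so does every subgroup of finite translational index, that is, every subgroup with finitely many orbits under left multiplication on its $\mathcal R$-class.
* **(GM2)** A regular monoid with finitely many left and right ideals has FDT if and only if all its maximal subgroups do.

The analogues for finite presentability are due to Ruškuc [R1]. For a monoid $M$ with finitely many left and right ideals that need not be regular, the best previous results I know are these.

* $M$ is finitely presented if and only if all its Schützenberger groups are (Ruškuc [R2]).
* If $M$ has FDT, then so do its Schützenberger groups. Gray, Malheiro and Pride [GMP2] prove this under a more general local finiteness hypothesis.
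* The converse for FDT is false [GMP1].

In [GMP2, §2] it is suggested that the passage to Schützenberger groups should extend to arbitrary dimensions, and the formulation is left open.

### New results

Consider the following condition on a monoid $M$:

> $(\mathrm P_k)$ For every $m\in M$, the right $\mathbb ZM$-module $\mathbb Z[mM]$ is of type $\mathrm{FP}_k$.

It is vacuous for $k\le0$. It holds for all $k$ if every principal right ideal is *projective*, meaning isomorphic as a right $M$-set to $eM$ for an idempotent $e$. This covers regular monoids and, more generally, abundant monoids. It also holds for all $k$ if $\mathbb ZM$ is right Noetherian.

Condition $(\mathrm P_1)$ says that the principal right ideals are finitely presented $M$-sets: each right congruence $\{(a,b):ma=mb\}$ is finitely generated. Indeed, a set of pairs $(p,q)$ generates this right congruence exactly when the differences $p-q$ generate the kernel of $\mathbb ZM\to\mathbb Z[mM]$.

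**Theorem A.** *Let $M$ be a monoid with finitely many left and right ideals whose principal right ideals are finitely presented. The following are equivalent:*

1. *$M$ has FDT;*
2. *$M$ is finitely presented and bi-$\mathrm{FP}_3$;*
3. *every Schützenberger group of $M$ has FDT.*

**Theorem B.** *Let $M$ have finitely many left and right ideals, and let $n\ge1$.*

(a) *If $M$ is bi-$\mathrm{FP}_n$ and satisfies $(\mathrm P_{n-3})$, then every Schützenberger group of $M$ is of type $\mathrm{FP}_n$.*

(b) *Suppose that every maximal subgroup of $M$ is of type $\mathrm{FP}_n$, and that one of the following holds:*

* *$M$ satisfies $(\mathrm P_{n-1})$;*
* *$M$ satisfies $(\mathrm P_{n-2})$, and the Schützenberger groups of its non-regular $\mathcal J$-classes are of type $\mathrm F_n$.*

*Then $M$ is bi-$\mathrm{FP}_n$.*

Together with [R2], this shows that a finitely presented monoid with finitely many left and right ideals satisfying $(\mathrm P_{n-2})$ is bi-$\mathrm{FP}_n$ if and only if all its Schützenberger groups are of type $\mathrm{FP}_n$.

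**Theorem C.** *In any bi-$\mathrm{FP}_n$ monoid, every subgroup of finite translational index is of type $\mathrm{FP}_n$.*

By [R1] and [CO], the case $n=3$ gives (GM1) under the strictly weaker hypothesis that $M$ is finitely presented and bi-$\mathrm{FP}_3$.

**Corollary D.** *Let $M$ have finitely many left and right ideals, and suppose its principal right ideals are projective (for example, $M$ is regular). Then $M$ has FDT if and only if all its maximal subgroups do. For $1\le n\le\infty$, $M$ is bi-$\mathrm{FP}_n$ if and only if all its maximal subgroups are of type $\mathrm{FP}_n$.*

This contains (GM2). It also extends the $\mathrm{FP}_3$ statement [GM, Corollary 1] to every $n$, without assuming finite presentability.

**Theorem E.** *There are monoids with five $\mathcal H$-classes having the following properties.*

(a) *For each $n\ge3$, one that satisfies $(\mathrm P_{n-3})$ and has all Schützenberger groups of type $\mathrm F_\infty$, but is not bi-$\mathrm{FP}_n$.*

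(b) *One that is finitely presented and bi-$\mathrm{FP}_\infty$, but has a Schützenberger group that is not of type $\mathrm{FP}_4$.*

Thus the index $n-2$ in Theorem B(b) is optimal for all $n\ge3$. The index $n-3$ in Theorem B(a) is optimal for $n=4$, the first case in which that hypothesis is not vacuous. So, for bi-$\mathrm{FP}_n$, the extension suggested in [GMP2] holds for subgroups but requires an extra hypothesis for general Schützenberger groups.

**Sources of ideas.** Section 3 uses the two rewriting processes of [R2], along $\mathcal R$-classes and along $\mathcal H$-classes. The induction on $\mathcal J$-classes in Section 5 follows [GM]. The hypotheses of Theorems A and B(b) are modelled on the 1-2-3 theorem for fibre products of groups [BHMS] and the $n$-$(n+1)$-$(n+2)$ theorem of Cohen and Shusterman [CS].

## 2. Preliminaries

### Green's relations

We use the following standard facts; see [CP] and [RS, Appendix A].

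The relation $\mathcal R$ is a left congruence, so $M$ acts on the left on its set of $\mathcal R$-classes. If $rab\mathrel{\mathcal R}r$, then $ra\mathrel{\mathcal R}r$.

Let $R$ be an $\mathcal R$-class. The left multiplications that map one (equivalently, each) $\mathcal H$-class of $R$ onto itself induce a group $\Gamma(R)$ of permutations of $R$. This group acts freely, and its orbits are the $\mathcal H$-classes in $R$. It is the Schützenberger group of each of them. If $R$ contains an idempotent $e$, we call $R$ *regular*, and then $\Gamma(R)\cong H_e$.

We write $\mathbb Z[R]$ for the right module $\mathbb Z[rM]/\mathbb Z[rM\setminus R]$, where $r\in R$. It is a $(\mathbb Z\Gamma(R),\mathbb ZM)$-bimodule.

Suppose $M$ has finitely many left and right ideals. Then it has finitely many $\mathcal H$-classes, and every element has a power in a subgroup. Hence $M$ is *stable*: $ab\mathrel{\mathcal J}a$ implies $ab\mathrel{\mathcal R}a$, and dually. A $\mathcal J$-class $J$ either satisfies $J^2\cap J=\emptyset$ or contains an idempotent $e$. In the latter case $H_e$ acts freely, with finitely many orbits, on $L_e$ and on $R_e$, and multiplication gives a bijection $L_e\times_{H_e}R_e\to J$.

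### Homological finiteness

All rings below are free as abelian groups, and $\otimes$ means $\otimes_{\mathbb Z}$. Chain complexes are bounded below, and $[1]$ raises degrees by one.

A complex is *$\mathrm{FP}_k$* if it is quasi-isomorphic to a complex of projectives that are finitely generated in degrees $\le k$. For modules this is the usual notion, and every module is $\mathrm{FP}_k$ for $k<0$. The following facts are standard [St].

* **(F1)** In a distinguished triangle $U'\to U\to U''\to U'[1]$, if $U'$ and $U''$ are $\mathrm{FP}_k$, then so is $U$. Also, $U$ is $\mathrm{FP}_k$ if and only if $U[1]$ is $\mathrm{FP}_{k+1}$. We apply this to rotated triangles too.
* **(F2)** If $H_j(U)=0$ for $j\le k$, then $U$ is $\mathrm{FP}_k$.
* **(F3)** If each term $U_j$ is $\mathrm{FP}_{k-j}$, then $U$ is $\mathrm{FP}_k$.

Call a direct system of modules $(W_t)$ *null* if $\varinjlim W_t=0$. We use the Bieri–Eckmann criterion [B, Theorem 1.3]:

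* **(F4)** A module $V$ is $\mathrm{FP}_k$ if and only if $\varinjlim\operatorname{Ext}^j(V,W_t)=0$ for all $j\le k$ and all null systems $(W_t)$.

**Lemma 2.1.** *Let $V$ be a $(B,C)$-bimodule that is $\mathrm{FP}_k$ as a right $C$-module. Let $U$ be an $\mathrm{FP}_k$ complex of $(A,B)$-bimodules in non-negative degrees, whose terms are projective over $B$. Then $U\otimes_BV$ is an $\mathrm{FP}_k$ complex of $(A,C)$-bimodules. In particular, if $B$ is bi-$\mathrm{FP}_k$, then $V$ is $\mathrm{FP}_k$ as a bimodule.*

*Proof.* Replace $U$ by a non-negative complex of projective bimodules that are finitely generated in degrees $\le k$. This does not change the quasi-isomorphism type of $U\otimes_BV$. Its terms in degrees $\le k$ are now summands of finite sums of the $\mathrm{FP}_k$ bimodule $A\otimes V$, so (F3) applies. For the last assertion take $U=A=B$. ∎

We also use the left–right dual. Taking $C=\mathbb Z$ gives:

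$$\text{over a bi-}\mathrm{FP}_k\text{ ring, every module finitely generated over }\mathbb Z\text{ is }\mathrm{FP}_k.\tag{2.1}$$

Let $N$ be a monoid and $\Omega$ a left $N$-set. An *$\Omega$-graded module* is a left $\mathbb ZN$-module $V=\bigoplus_{\omega\in\Omega}V_\omega$ with $aV_\omega\subseteq V_{a\omega}$ for $a\in N$. Let $\mathbb ZN\langle\omega\rangle$ be $\mathbb ZN$ with $a$ placed in degree $a\omega$. It represents the exact functor $V\mapsto V_\omega$, so it is projective. Direct sums of such modules are called *graded free*.

**Lemma 2.2.** *A graded module that is $\mathrm{FP}_k$ as an ungraded module has a graded free resolution that is finitely generated in homological degrees $\le k$.*

*Proof.* The homogeneous components of a finite generating set give a surjection from a finitely generated graded free module. Its kernel is graded and $\mathrm{FP}_{k-1}$. Iterate. ∎

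## 3. From Schützenberger groups to FDT

We prove the implication (3)⇒(1) of Theorem A. By [R2], $M$ has a finite monoid presentation. Let $X$ be its set of generators.

For a set $C$ of pairs of parallel paths in the derivation graph, let $\mathcal G$ be the groupoid of paths modulo the homotopy relation generated by $C$. Its objects are the words in $X^*$. Its arrows are generated by the edges $w_1\rho w_2$, where $\rho:u\to v$ is a defining relation. Words act by functors on both sides, and we denote these actions by juxtaposition.

We write $f;g$ for "$f$ followed by $g$". For $f:u\to u'$ and $g:w\to w'$ we have the *interchange law*
$$fw\,;u'g=ug\,;fw'.$$
By definition, $M$ has FDT if, for some finite $C$, any two parallel arrows of $\mathcal G$ are equal.

Start with $C=\emptyset$. To *impose* an equation between parallel arrows means to add a pair of representing paths to $C$. We shall impose finitely many equations. Arrows already constructed are replaced by their images, and identities already proved persist.

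### Step 1. Rewriting along $\mathcal R$-classes

Let $R_i$ $(i\in I)$ be the $\mathcal R$-classes, so $X^*$ acts on the finite set $I$. Choose a word $r_i$ representing an element of $R_i$. For the class $R_{i_0}$ of the identity, take the empty word.

By $(\mathrm P_1)$, finitely many pairs of words $(p,q)$ generate the right congruence $\{(a,b):r_ia=r_ib\}$ on $M$. For each pair choose an arrow $\beta:r_ip\to r_iq$. Let $\mathcal B_i$ be the resulting finite set of arrows.

Call an arrow *$i$-special* if it is a composite of arrows of the forms $r_ig$, with $g$ any arrow, and $(\beta w)^{\pm1}$, with $\beta\in\mathcal B_i$ and $w\in X^*$. If $f$ is $i$-special, then so are $f^{-1}$ and $fw$. By the choice of $\mathcal B_i$, any two words $r_iw$ and $r_iw'$ that are equal in $M$ are joined by an $i$-special arrow.

For $x\in X$ and $i\in I$, choose a word $\tau(x,i)$ and an arrow
$$\alpha(x,i):xr_i\to r_{xi}\,\tau(x,i).$$
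Extend these to all words, starting from identities at the empty word, by
$$\tau(uv,i)=\tau(u,vi)\tau(v,i),\qquad \alpha(uv,i)=u\,\alpha(v,i)\,;\alpha(u,vi)\,\tau(v,i).$$
For an arrow $f:r_iw\to r_iw'$ and a word $u$, put
$$u*f=(\alpha(u,i)w)^{-1};uf\,;\alpha(u,i)w'.$$
This operation preserves composites and inverses, and $(uv)*f=u*(v*f)$.

By equating each of finitely many arrows with a parallel special arrow, impose:

* **(C1)** For each defining relation $\rho:u\to v$ and each $i$, the arrow $f_{\rho,i}=\alpha(u,i)^{-1};\rho r_i\,;\alpha(v,i)$ is $ui$-special.
* **(C2)** For $x\in X$, $i\in I$ and $\beta\in\mathcal B_i$, the arrow $x*\beta$ is $xi$-special.

**Claim 1.** *If $r_iw$ represents an element of $R_i$, then every arrow $r_iw\to r_iw'$ is $i$-special.*

Interchange gives $x*(r_ig)=r_{xi}\tau(x,i)g$. With (C2) and induction on the length of $u$, it follows that $u*f$ is $ui$-special whenever $f$ is $i$-special.

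For a word $z$, write $\alpha_z=\alpha(z,i_0):z\to r_{zi_0}\tau(z,i_0)$. Consider an edge $f=w_1\rho w_2:z\to z'$. Interchanging $w_1\rho$ with $\alpha_{w_2}$ gives
$$\alpha_z^{-1};f\,;\alpha_{z'}=w_1*\bigl(f_{\rho,\,w_2i_0}\,\tau(w_2,i_0)\bigr),$$
which is $zi_0$-special by (C1). Hence $\alpha_z^{-1};f;\alpha_{z'}$ is $zi_0$-special for every arrow $f:z\to z'$.

Take $z=z'=r_iw$. Then every loop at $r_i\tau(z,i_0)$ is $i$-special. This word is joined to both $r_iw$ and $r_iw'$ by $i$-special arrows, and the claim follows.

### Step 2. A coherent action of the Schützenberger group

We carry out Steps 2 and 3 for each $i$ in turn. Write $R=R_i$, $r=r_i$ and $\Gamma=\Gamma(R)$. Let $\mathcal G_R$ be the full subgroupoid on the words representing elements of $R$.

Choose a finite monoid presentation of $\Gamma$, with generating set $Y$, and a finite homotopy base for it. Choose a homomorphism $Y^*\to X^*$, $v\mapsto\hat v$, such that left multiplication by $\hat v$ on $R$ is the permutation represented by $v$. Then $z\mapsto\hat vz$ is an endofunctor of $\mathcal G_R$.

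For each defining relation $\sigma:v\to v'$ of $\Gamma$, choose an arrow $\theta_\sigma:\hat vr\to\hat v'r$. Impose:

* **(C3)** $\hat v\beta\,;\theta_\sigma q=\theta_\sigma p\,;\hat v'\beta$ for each such $\sigma$ and each $\beta:rp\to rq$ in $\mathcal B_i$.

Then
$$\hat vf\,;\theta_\sigma w'=\theta_\sigma w\,;\hat v'f\tag{3.1}$$
for every arrow $f:rw\to rw'$ of $\mathcal G_R$. Indeed, by Claim 1 it suffices to check $f=rg$, where (3.1) is interchange, and $f=\beta w''$, where it follows from (C3).

Every object $z$ of $\mathcal G_R$ receives an arrow $f:rw\to z$ for some $w$. Define
$$\Theta(\sigma)_z=(\hat vf)^{-1};\theta_\sigma w\,;\hat v'f\ :\ \hat vz\to\hat v'z.$$
By (3.1), this is independent of $w$ and $f$, and is natural in $z$.

For an edge of the derivation graph of $\Gamma$, put $\Theta(v_1\sigma v_2)_z=\hat v_1\Theta(\sigma)_{\hat v_2z}$. Extend to paths by composition and inversion. Each path $g:v\to v'$ then gives a natural isomorphism $\Theta(g)_z:\hat vz\to\hat v'z$. The definitions give
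$$\Theta(v_1gv_2)_z=\hat v_1\,\Theta(g)_{\hat v_2z},\qquad \Theta(g)_{zw}=\Theta(g)_z\,w,\tag{3.2}$$
the latter whenever $z$ and $zw$ both lie in $\mathcal G_R$.

The relation $\Theta(g)=\Theta(g')$ on parallel paths is a homotopy relation on the derivation graph of $\Gamma$. It respects composition and cancellation by construction, and it respects the actions of $Y^*$ by (3.2). The interchange law for $g_1,g_2$ is the naturality of $\Theta(g_1)$ with respect to the arrow $\Theta(g_2)_z$.

Now impose:

* **(C4)** $\Theta(g)_r=\Theta(g')_r$ for each pair $(g,g')$ in the finite homotopy base of $\Gamma$.

By (3.2) and naturality, $\Theta(g)=\Theta(g')$ for these pairs, and hence for all parallel pairs. So $\Theta(g)$ depends only on the endpoints $v,v'$ of $g$. We denote it by $\Theta(v,v')$.

### Step 3. Rewriting along $\mathcal H$-classes

Let $\Lambda$ be the finite set of $\mathcal H$-classes in $R$. Choose representative words $s_\lambda$, with $s_{\lambda_0}=r$. When $s_\lambda w$ represents an element of $R$, let $\lambda w$ be its $\mathcal H$-class. This is a partial right action, and if $\lambda(uv)$ is defined then so are $\lambda u$ and $(\lambda u)v$.

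For $x\in X$ with $\lambda x$ defined, choose $\psi(\lambda,x)\in Y^*$ and an arrow
$$\gamma(\lambda,x):s_\lambda x\to\widehat{\psi(\lambda,x)}\,s_{\lambda x}.$$
Extend to words by
$$\psi(\lambda,uv)=\psi(\lambda,u)\psi(\lambda u,v),\qquad\gamma(\lambda,uv)=\gamma(\lambda,u)v\,;\widehat{\psi(\lambda,u)}\,\gamma(\lambda u,v).$$

Suppose $s_\lambda w$ and $s_\lambda w'$ represent the same element of $R$, and put $\mu=\lambda w=\lambda w'$. Since $\Gamma$ acts freely, $\psi(\lambda,w)$ and $\psi(\lambda,w')$ are equal in $\Gamma$. We can therefore define an arrow $s_\lambda w\to s_\lambda w'$ by
$$\kappa_\lambda(w,w')=\gamma(\lambda,w)\,;\Theta\bigl(\psi(\lambda,w),\psi(\lambda,w')\bigr)_{s_\mu};\gamma(\lambda,w')^{-1}.$$
These arrows have three properties.

1. $\kappa_\lambda(w,w)$ is an identity, and $\kappa_\lambda(w,w');\kappa_\lambda(w',w'')=\kappa_\lambda(w,w'')$.
2. If $\mu t$ is defined, then $\kappa_\lambda(wt,w't)=\kappa_\lambda(w,w')\,t$.
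3. If $\lambda t=\nu$ and $f:w\to w'$ satisfies $s_\nu f=\kappa_\nu(w,w')$, then $s_\lambda tf=\kappa_\lambda(tw,tw')$.

Property 1 follows from Step 2.

For property 2, put $v=\psi(\lambda,w)$, $v'=\psi(\lambda,w')$ and $v_2=\psi(\mu,t)$. By (3.2) and naturality with respect to $\gamma(\mu,t)$,
$$\hat v\gamma(\mu,t)\,;\Theta(vv_2,v'v_2)_{s_{\mu t}};(\hat v'\gamma(\mu,t))^{-1}=\Theta(v,v')_{s_\mu t}=\Theta(v,v')_{s_\mu}\,t.$$
Now compose with $\gamma(\lambda,w)t$ and $(\gamma(\lambda,w')t)^{-1}$.

For property 3, (3.2) gives
$$\kappa_\lambda(tw,tw')=\gamma(\lambda,t)w\,;\widehat{\psi(\lambda,t)}\,\kappa_\nu(w,w')\,;(\gamma(\lambda,t)w')^{-1}.$$
Substitute $s_\nu f$ for $\kappa_\nu(w,w')$ and apply interchange.

Finally, impose:

* **(C5)** $s_\lambda\rho=\kappa_\lambda(u,v)$ for each defining relation $\rho:u\to v$ of $M$ and each $\lambda$ with $\lambda u$ defined.
* **(C6)** $\beta=\kappa_{\lambda_0}(p,q)$ for each $\beta:rp\to rq$ in $\mathcal B_i$ that lies in $\mathcal G_R$.

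By properties 2 and 3, each arrow of $\mathcal G_R$ of the form $rw_1\rho w_2$ or $\beta w$ equals the arrow $\kappa_{\lambda_0}$ with the same endpoints. By Claim 1 and property 1, every arrow $rw\to rw'$ of $\mathcal G_R$ equals $\kappa_{\lambda_0}(w,w')$. Every object of $\mathcal G_R$ is isomorphic to some $rw$, so any two parallel arrows of $\mathcal G_R$ are equal.

The groupoid $\mathcal G$ is the disjoint union of the $\mathcal G_R$, and we have imposed only finitely many equations. Hence $M$ has FDT. ∎

## 4. Proof of Theorem C

Let $G$ be the subgroup, $e$ its identity, and $R=R_e$. Then $G$ acts freely on $R$, with finitely many orbits.

Grade bimodules by the $(M\times M^{\mathrm{op}})$-set $M$. The bimodule $\mathbb ZM$ is graded in the obvious way. By Lemma 2.2 it has a graded free resolution $F$ that is finitely generated in degrees $\le n$.

For a graded bimodule $V$, define an abelian group $T(V)$ as follows. It is generated by symbols $[r,v]$, additive in $v$, where $v\in V_m$ and $r,rm\in R$. The relations are
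$$[r,avb]=[ra,v]\qquad(v\in V_m,\ \ a,b\in M,\ \ r,\,ramb\in R).$$
With $g[r,v]=[gr,v]$, this defines an additive functor to $\mathbb ZG$-modules.

If $V$ is free on one generator $\sigma$ of degree $m$, then $[r,a\sigma b]\mapsto ra$ identifies $T(V)$ with the free abelian group on $\{r\in R:rm\in R\}$. This set is $G$-invariant, so $T(V)$ is a finitely generated free $\mathbb ZG$-module. Thus $T(F)$ is a complex of free $\mathbb ZG$-modules, finitely generated in degrees $\le n$.

The two-sided bar resolution is also graded free, with $[m_1|\cdots|m_k]$ in degree $m_1\cdots m_k$. It is therefore graded homotopy equivalent to $F$. Its image under $T$ has as a basis the tuples $(r;m_1,\dots,m_k)$ with $r,\,rm_1\cdots m_k\in R$. The boundary of such a tuple is
$$(rm_1;m_2,\dots,m_k)+\sum_{j=1}^{k-1}(-1)^j(r;\dots,m_jm_{j+1},\dots)+(-1)^k(r;m_1,\dots,m_{k-1}).$$
Augment by the $G$-invariant map $(r;\,)\mapsto1$. Since $er=r$ for $r\in R$, the maps
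$$1\mapsto(e;\,),\qquad(r;m_1,\dots,m_k)\mapsto(e;r,m_1,\dots,m_k)$$
form a contracting homotopy over $\mathbb Z$. So $T(F)$ resolves the trivial module, and $G$ is of type $\mathrm{FP}_n$. ∎

## 5. Proof of Theorem B(b)

For a possibly empty ideal $T$ of $M$, put $A_T=\mathbb ZM/\mathbb ZT$.

**Lemma 5.1.** *Let $M$ have finitely many left and right ideals and satisfy $(\mathrm P_k)$. If an $\mathcal R$-class $R$ is disjoint from $T$, then $\mathbb Z[R]$ is an $\mathrm{FP}_k$ right $A_T$-module.*

*Proof.* First work over $\mathbb ZM$. For $r\in R$, the module $\mathbb Z[rM\setminus R]$ has a finite filtration with factors $\mathbb Z[R']$, where $R'$ is strictly below $R$. Induction on the $\mathcal R$-order and (F1) show that every $\mathbb Z[R]$ is $\mathrm{FP}_k$. Hence so is the right module $A_T$.

Now let $V$ be an $A_T$-module that is $\mathrm{FP}_j$ over $\mathbb ZM$, with $0\le j\le k$. The kernel of a surjection $A_T^m\to V$ is $\mathrm{FP}_{j-1}$ over $\mathbb ZM$. By induction on $j$ it is $\mathrm{FP}_{j-1}$ over $A_T$, so $V$ is $\mathrm{FP}_j$ over $A_T$. ∎

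The next lemma is a bimodule version of the homological theorem of Cohen and Shusterman [CS]. Their theorem is the case $A=\mathbb ZG_1$, $B=\mathbb ZG_2$, $V=\mathbb ZQ$, where $Q$ is a common quotient of two groups. We give a direct proof.

**Lemma 5.2.** *Let $k\ge1$, let $A$ be bi-$\mathrm{FP}_k$, and let $V$ be an $(A,B)$-bimodule. Suppose that, as a right $B$-module, $V$ is a finite direct sum of $\mathrm{FP}_{k-1}$ modules $V_i$. Suppose that, for each $i$, a group $\Gamma_i$ of type $\mathrm F_{k+1}$ acts $B$-linearly on $V_i$ in such a way that*

* *each element of $\Gamma_i$ acts as the restriction of left multiplication by an element of $A$, and*
* *$V_i$ is $\mathrm{FP}_k$ as a $(\mathbb Z\Gamma_i,B)$-bimodule.*

*Then $V$ is $\mathrm{FP}_k$ as an $(A,B)$-bimodule.*

*Proof.* For a null system $(W_t)$ of $(A,B)$-bimodules there is a first-quadrant spectral sequence
$$E_2^{pq}=\varinjlim \mathrm{HH}^p\bigl(A,\operatorname{Ext}^q_B(V,W_t)\bigr)\ \Longrightarrow\ \varinjlim\operatorname{Ext}^{p+q}_{A\otimes B^{\mathrm{op}}}(V,W_t).\tag{5.1}$$
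It arises from the double complexes $\operatorname{Hom}_{A\otimes A^{\mathrm{op}}}(F,\operatorname{Hom}_B(F',W_t))$, where $F\to A$ and $F'\to V$ are free bimodule resolutions. Here $\mathrm{HH}^p(A,-)=\operatorname{Ext}^p_{A\otimes A^{\mathrm{op}}}(A,-)$. In particular, $\mathrm{HH}^0$ consists of the *central* elements, those $\xi$ with $a\xi=\xi a$ for all $a$.

First consider the corresponding sequence for $\mathbb Z\Gamma_i$ and $V_i$. Two applications of (F4) give $E_2^{pq}=0$ for $q\le k-1$ and $p\le k+1$. So all differentials leaving position $(0,k)$ vanish. The abutment vanishes in degree $k$, and hence $E_2^{0k}=0$. That is:

> $(*)$ For any null system $(W'_t)$ of $(\mathbb Z\Gamma_i,B)$-bimodules, every central element of $\operatorname{Ext}^k_B(V_i,W'_t)$ vanishes in the limit.

Return to (5.1). Here $E_2^{pq}=0$ for $q\le k-1$ and $p\le k$. By (F4), it suffices to prove that every central $\xi\in\operatorname{Ext}_B^k(V,W_t)$ vanishes in the limit. We prove this for each of its components $\xi_i\in\operatorname{Ext}_B^k(V_i,W_t)$.

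Take an exact sequence of right $B$-modules
$$0\to K\to P_{k-1}\to\dots\to P_0\to V_i\to0$$
with the $P_j$ finitely generated and free. Represent $\xi_i$ by a map $f:K\to W_t$. Two maps $K\to W_t$ representing the same class differ by the restriction of a map $P_{k-1}\to W_t$. As $P_{k-1}$ is finitely generated, *the two maps become equal when $t$ is increased*.

Choose a finite monoid presentation of $\Gamma_i$ with generating set $Y$. For $y\in Y$, choose $a_y\in A$ inducing $y$ on $V_i$. Lift $y$ to a chain map of the sequence above, and let $\varphi_y$ be its component on $K$. Extend both choices multiplicatively to $Y^*$.

Since $\xi$ is central, $a_yf$ and $f\varphi_y$ represent the same class. For a defining relation $v=v'$, so do $f\varphi_v$ and $f\varphi_{v'}$. After increasing $t$, we may therefore assume the finitely many equations
$$a_yf=f\varphi_y,\qquad f\varphi_v=f\varphi_{v'}.$$
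They imply that $f(K)$ is invariant under the $a_y$, and that the $a_y$ satisfy the relations of $\Gamma_i$ on $f(K)$.

The images $W'_s$ of $f(K)$ in $W_s$, for $s\ge t$, thus form a null system of $(\mathbb Z\Gamma_i,B)$-bimodules. The class of $f$ in $\operatorname{Ext}^k_B(V_i,W'_t)$ is central. By $(*)$ it vanishes in the limit, and so does $\xi_i$. ∎

**Lemma 5.3.** *Let $I$ be an ideal of $A$ with $I^2=0$, such that $\bar A=A/I$ is free over $\mathbb Z$ and bi-$\mathrm{FP}_n$. Suppose $I$ is $\mathrm{FP}_{n-1}$ as an $\bar A$-bimodule and $\mathrm{FP}_{n-2}$ as a right $\bar A$-module. Then $A$ is bi-$\mathrm{FP}_n$.*

*Proof.* Let $U=\bar A\otimes_A\operatorname{Bar}(A)\otimes_A\bar A$, so that $U_j=\bar A\otimes A^{\otimes j}\otimes\bar A$. Let $U^{(p)}$ be the subcomplex spanned by tensors having at least $p$ of their middle entries in $I$. Define complexes of free $\bar A$-bimodules by
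$$D^0=\operatorname{Bar}(\bar A),\qquad D^p=D^{p-1}\otimes_{\bar A}I\otimes_{\bar A}\operatorname{Bar}(\bar A).$$
Cutting a tensor at its entries from $I$ identifies $U^{(p)}/U^{(p+1)}$ with $D^p[p]$, with the usual signs.

The complex $D^0\simeq\bar A$ is $\mathrm{FP}_n$, and $D^1\simeq I$ is $\mathrm{FP}_{n-1}$. For $p\ge2$, the complex $D^p\simeq D^{p-1}\otimes_{\bar A}I$ is $\mathrm{FP}_{n-2}$, by induction and Lemma 2.1. So every $D^p[p]$ is $\mathrm{FP}_n$. Since $U^{(n+1)}$ vanishes in degrees $\le n$, (F1) and (F2) show that $U$ is an $\mathrm{FP}_n$ complex of $\bar A$-bimodules.

Being free, $U$ is homotopy equivalent to a complex of projectives that are finitely generated in degrees $\le n$. For an $\bar A$-bimodule $W$, the complex $\operatorname{Hom}_{\bar A\otimes\bar A^{\mathrm{op}}}(U,W)$ computes $\mathrm{HH}^*(A,W)$. Hence $\varinjlim\mathrm{HH}^j(A,W_t)=0$ for $j\le n$ and every null system of $\bar A$-bimodules.

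A null system of $A$-bimodules has the filtration
$$W_t\supseteq IW_t+W_tI\supseteq IW_tI\supseteq0,$$
whose factors are null systems of $\bar A$-bimodules. So the same vanishing holds for it, and (F4) applies. ∎

**Proof of Theorem B(b).** We show that every $A_T$ is bi-$\mathrm{FP}_n$, by induction on the number of $\mathcal J$-classes outside $T$. The case $T=M$ is trivial, and the case $T=\emptyset$ is the theorem.

Let $J$ be minimal among the $\mathcal J$-classes outside $T$. Put $A=A_T$, let $I=\mathbb ZJ$, an ideal of $A$, and put $\bar A=A/I=A_{T\cup J}$. By induction, $\bar A$ is bi-$\mathrm{FP}_n$.

*Case 1: $J$ contains an idempotent $e$.* Put $G=H_e$. By stability, $Ae$ has basis $L_e$ and $eA$ has basis $R_e$. Both are finitely generated and free over $\mathbb ZG$, and $I\cong Ae\otimes_{\mathbb ZG}eA$.

The exact functor $Ae\otimes_{\mathbb ZG}(-)\otimes_{\mathbb ZG}eA$ sends $\mathbb ZG\otimes\mathbb ZG$ to the cyclic projective bimodule $Ae\otimes eA$. Since $\mathbb ZG$ is bi-$\mathrm{FP}_n$, the $A$-bimodule $I$ is $\mathrm{FP}_n$.

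Moreover, $I$ is finitely generated and projective on each side. Tensoring the left and right resolutions $0\to I\to A\to\bar A\to 0$ over $\mathbb Z$ shows that $\bar A\otimes\bar A$ is an $\mathrm{FP}_\infty$ bimodule over $A$. Apply (F3) to a free $\bar A$-bimodule resolution of $\bar A$ that is finitely generated in degrees $\le n$. This shows that $\bar A$ is $\mathrm{FP}_n$ as an $A$-bimodule. By (F1), so is $A$.

*Case 2: $J^2\cap J=\emptyset$.* Then $I^2=0$. By stability, $I=\bigoplus_{R\subseteq J}\mathbb Z[R]$ as a right $\bar A$-module, and this module is $\mathrm{FP}_{n-2}$ by Lemma 5.1. By Lemma 5.3, it remains to show that $I$ is $\mathrm{FP}_{n-1}$ as an $\bar A$-bimodule.

If $(\mathrm P_{n-1})$ holds, as it always does when $n=1$, this follows from Lemmas 5.1 and 2.1.

Otherwise $n\ge2$, and $\Gamma(R)$ is of type $\mathrm F_n$ for each $R\subseteq J$. The module $\mathbb Z[R]$ is finitely generated and free over $\mathbb Z\Gamma(R)$. By the dual of Lemma 2.1, it is $\mathrm{FP}_n$ as a $(\mathbb Z\Gamma(R),\bar A)$-bimodule. Now apply Lemma 5.2 with both rings equal to $\bar A$, with $V=I$ and $k=n-1$. ∎

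## 6. Proof of Theorem B(a)

Put $A=\mathbb ZM$, and let $\Omega$ be the finite left $M$-set of $\mathcal R$-classes. In this section "graded" means $\Omega$-graded.

Call a graded module $V$ *tight* if $av=a'v$ whenever $v\in V_\omega$ and $a,a'\in M$ satisfy $ay=a'y$ for some (equivalently, every) $y\in\omega$. Direct sums, graded submodules and graded quotients of tight modules are tight. We need two examples:

* the permutation module $D$ with basis $\Omega$, where $\omega$ has degree $\omega$;
* the modules $\mathbb Z[My]$, where each element has its own $\mathcal R$-class as degree.

For an idempotent $e$, the module $\mathbb Z[Me]$ is a graded retract of $A\langle R_e\rangle$, via $a\mapsto ae$. So it is both tight and projective.

### An approximation of $D$ by tight projectives

**Lemma 6.1.** *Assume $(\mathrm P_{n-3})$. There is a non-negative complex $P$ of direct sums of modules $\mathbb Z[Me]$, with $e$ idempotent, and a graded surjective augmentation $P\to D$, such that $H_q(P)$ is finitely generated over $\mathbb Z$ for $q\le n-3$.*

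*Proof.* If $V$ is tight and $v\in V_{R_e}$, then $ae\mapsto av$ is a well-defined graded map $\mathbb Z[Me]\to V$ sending $e$ to $v$. Start with the surjection $P_0=\mathbb ZM\to D$, and use such maps to kill, successively, all cycles lying in regular degrees. We obtain a complex $P$ such that
$$N_0=\ker(H_0P\to D)\quad\text{and}\quad N_q=H_qP\quad(q\ge1)$$
vanish in every regular degree.

Fix $\omega\in\Omega$. For a graded module $V$, there is a natural map
$$\mu_V:\mathbb Z[\omega]\otimes_AV\to V_\omega,\qquad b\otimes v\mapsto\text{the $\omega$-component of }bv.$$
It is well defined because, if $b\in\omega$ and $ba\notin\omega$, then $baM$ is disjoint from $\omega$. It has two properties.

*(i) $\mu_V$ is an isomorphism for $V=\mathbb Z[Me]$.* Both sides have basis $\omega\cap Me$, and $\mu_V$ is the identity on it.

*(ii) $\mu_V=0$ if $V$ vanishes in all regular degrees.* It suffices to consider $b\in\omega$ and $v\in V_{\omega'}$ with $b\omega'=\omega$. Choose $y\in\omega'$ and $m\in M$ with $bym=b$, and put $t=ym$. Some power $t^k$ lies in a subgroup. Let $e$ be its identity and $g$ the inverse of $t^k$ in it. Then $be=bt^ke=bt^k=b$. Also $e=et^kg\in eyM$, so $ey\mathrel{\mathcal R}e$. Hence $ev\in V_{R_e}=0$, and $bv=bev=0$.

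By (i), $P_\omega\cong\mathbb Z[\omega]\otimes_AP$. The terms of $P$ are projective $A$-modules, so there is a spectral sequence
$$E^2_{ij}=\operatorname{Tor}_i^A(\mathbb Z[\omega],H_jP)\ \Longrightarrow\ (H_{i+j}P)_\omega,$$
whose edge map in degree $q$ is $\mu_{H_qP}$.

Let $0\le q\le n-3$, and assume inductively that $H_jP$ is finitely generated over $\mathbb Z$ for $j<q$. By Lemma 5.1, $\mathbb Z[\omega]$ is $\mathrm{FP}_{n-3}$. So $E^2_{i,q-i}$ is finitely generated for $1\le i\le q$, and the edge map has finitely generated cokernel.

If $q\ge1$, the edge map is zero by (ii). If $q=0$, then (ii) applied to $N_0$ shows that it factors through $\mathbb Z[\omega]\otimes_AD$. This group is finitely generated, because $\mathbb Z[\omega]$ is a cyclic module. In both cases $(H_qP)_\omega$ is finitely generated. Since $\Omega$ is finite, so is $H_qP$. ∎

### Passing to the Schützenberger group

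Fix $R\in\Omega$ and put $\Gamma=\Gamma(R)$. By induction on $n$, we may assume that $\Gamma$ is of type $\mathrm{FP}_{n-1}$.

If $V$ is tight, then $V_R$ is naturally a $\mathbb Z\Gamma$-module. Every graded module $V$ has a largest tight quotient, obtained by factoring out the elements $av-a'v$ occurring in the definition. Let $\Phi(V)$ be the $R$-component of that quotient. Then $\Phi$ is a right exact functor to $\mathbb Z\Gamma$-modules.

The largest tight quotient of $A\langle\omega\rangle$ is $\mathbb Z[My]$, for $y\in\omega$. Hence $\Phi(A\langle\omega\rangle)$ has basis $My\cap R$. This set is a union of $\mathcal H$-classes, so $\Phi(A\langle\omega\rangle)$ is a finitely generated free $\mathbb Z\Gamma$-module.

Let $\mathbf L\Phi$ be the total left derived functor on complexes of graded modules. For a complex $V$ of tight modules, put
$$\Delta(V)=\operatorname{cone}\bigl(\mathbf L\Phi(V)\to\Phi(V)=V_R\bigr).$$
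The functor $V\mapsto V_R$ is exact. So $\Delta$ preserves quasi-isomorphisms between complexes of tight modules, and it turns short exact sequences of such complexes into distinguished triangles. It has three further properties.

**(Δ1)** *$\Delta(P)\simeq0$ for the complex $P$ of Lemma 6.1.* This holds because the terms of $P$ are projective.

**(Δ2)** *If $V$ is concentrated in homological degrees $\ge q$, then $\Delta(V)$ is $\mathrm{FP}_{q+1}$.*

To see this, choose a surjective quasi-isomorphism $F\to V$, with $F$ projective and concentrated in degrees $\ge q$. Its kernel $K$ is acyclic, so $K_{q+1}\to K_q$ is onto. By right exactness, $\Phi F\to\Phi V$ is onto, and its kernel $K'$ is a quotient of $\Phi K$. Hence $H_j(K')=0$ for $j\le q$. Since $\Delta(V)\simeq K'[1]$, (F2) applies.

**(Δ3)** *If $V$ is a tight module that is finitely generated over $\mathbb Z$, then $\mathbf L\Phi(V)$ is $\mathrm{FP}_n$ and $\Delta(V)$ is $\mathrm{FP}_{n-1}$.*

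Indeed, $M$ is bi-$\mathrm{FP}_n$, so (2.1) and Lemma 2.2 give a graded free resolution of $V$ that is finitely generated in degrees $\le n$. Applying $\Phi$ proves the first assertion. By (2.1) for $\mathbb Z\Gamma$, the module $V_R$ is $\mathrm{FP}_{n-1}$. Now (F1) gives the second assertion.

Let $E=\operatorname{cone}(P\to D)$, a complex of tight modules. By (Δ1), $\Delta(D)\simeq\Delta(E)$. By Lemma 6.1, $H_0E=0$ and $H_qE$ is finitely generated over $\mathbb Z$ for $1\le q\le n-2$.

Filter $E$ by its canonical truncations $\tau_{\ge q}E$. This expresses $\Delta(E)$ as an iterated extension of
$$\Delta(\tau_{\ge n-1}E)\quad\text{and}\quad\Delta(H_qE)[q]\quad(1\le q\le n-2).$$
These complexes are all $\mathrm{FP}_n$, by (Δ2) and (Δ3). So $\Delta(D)$ is $\mathrm{FP}_n$. In the triangle
$$\mathbf L\Phi(D)\to D_R\to\Delta(D)\to\mathbf L\Phi(D)[1],$$
the first term is also $\mathrm{FP}_n$, by (Δ3). Therefore $D_R$ is $\mathrm{FP}_n$. Since $D_R$ is the trivial module $\mathbb Z$, the group $\Gamma$ is of type $\mathrm{FP}_n$. ∎

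## 7. Proofs of Theorem A and Corollary D

**Theorem A.** The implication (1)⇒(2) holds for all monoids [WP, KO]. If (2) holds, then every Schützenberger group is finitely presented by [R2] and of type $\mathrm{FP}_3$ by Theorem B(a). It therefore has FDT by [CO]. The implication (3)⇒(1) was proved in Section 3. ∎

**Corollary D.** The monoid satisfies $(\mathrm P_k)$ for all $k$, so the homological assertion follows from Theorem B.

For FDT, let $m\in M$ and choose an isomorphism $mM\cong eM$. It carries the set $R_m$ of generators of $mM$ onto $R_e$. The group $\Gamma(R_m)$ acts faithfully on $mM$ by $M$-set automorphisms, so it embeds in $\operatorname{Aut}(eM)\cong H_e$. Its image has finitely many orbits on $R_e$, on which $H_e$ acts freely. Hence the image has finite index.

Thus every Schützenberger group is isomorphic to a finite-index subgroup of a maximal subgroup. Such subgroups inherit finite presentability and $\mathrm{FP}_3$, and hence FDT. Now apply Theorem A. ∎

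## 8. Proof of Theorem E

Let $\pi_i:G_i\to Q$ $(i=1,2)$ be surjective homomorphisms of groups. Let
$$\Pi=\{(g_1,g_2):\pi_1(g_1)=\pi_2(g_2)\}$$
be their fibre product. Define a monoid
$$M=\{1\}\sqcup G_1\sqcup G_2\sqcup Q\sqcup\{0\}$$
as follows. Products within each $G_i$ are the group products. For $q\in Q$ put $g_1\cdot q=\pi_1(g_1)q$ and $q\cdot g_2=q\,\pi_2(g_2)$. All other products of non-identity elements are $0$. The five displayed sets are the $\mathcal H$-classes, and their Schützenberger groups are $1,G_1,G_2,Q,1$.

**Lemma 8.1.** *The monoid $M$ satisfies $(\mathrm P_k)$ if and only if $\ker\pi_2$ is of type $\mathrm{FP}_k$. If $G_1$ and $G_2$ are of type $\mathrm{FP}_\infty$, then $M$ is bi-$\mathrm{FP}_n$ if and only if $\Pi$ is of type $\mathrm{FP}_{n-1}$.*

*Proof.* We use the standard fact that a permutation module $\mathbb Z[G/H]$ is $\mathrm{FP}_k$ over $\mathbb ZG$ if and only if $H$ is of type $\mathrm{FP}_k$. We have
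$$\mathbb ZM\cong\mathbb Z\times S\times\mathbb Z,\qquad S=\begin{pmatrix}\mathbb ZG_1&\mathbb ZQ\\0&\mathbb ZG_2\end{pmatrix}.$$
Let $e_1,e_2$ be the diagonal idempotents of $S$.

The only principal right ideal of $M$ not generated by an idempotent is $Q\cup\{0\}$. Up to a cyclic projective summand, its module is the right $S$-module $\mathbb ZQ$. As $\mathbb ZG_2=e_2S$ is projective, $\mathbb ZQ$ is $\mathrm{FP}_k$ over $S$ exactly when it is so over $\mathbb ZG_2$. This proves the first assertion.

For the second, $M$ is bi-$\mathrm{FP}_n$ if and only if $S$ is. The two-sided ideals $e_1S$ and $Se_2$ give an exact sequence of bimodules
$$0\to\mathbb ZQ\to e_1S\oplus Se_2\to S\to0.$$
Apply $-\otimes_{\mathbb ZG_1}e_1S$ to a resolution of $\mathbb ZG_1$ by finitely generated free bimodules. Since $Se_1=\mathbb ZG_1$, the result is a resolution of $e_1S$ by finite sums of the projective bimodule $Se_1\otimes e_1S$. So $e_1S$ is $\mathrm{FP}_\infty$, and symmetrically so is $Se_2$.

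By (F1), $S$ is bi-$\mathrm{FP}_n$ if and only if $\mathbb ZQ$ is an $\mathrm{FP}_{n-1}$ bimodule over $S$. The bimodule $\mathbb ZG_1\otimes\mathbb ZG_2=Se_1\otimes e_2S$ is projective, so this holds if and only if $\mathbb ZQ$ is $\mathrm{FP}_{n-1}$ over $\mathbb Z[G_1\times G_2]$. Finally, $Q\cong(G_1\times G_2)/\Pi$ as a $(G_1\times G_2)$-set. ∎

For a finite non-empty flag complex $L$, let $A_L$ be its right-angled Artin group. Let $B_L$ be the kernel of the map $A_L\to\mathbb Z$ sending every generator to $1$. Bestvina and Brady [BB] proved that $B_L$ is of type $\mathrm{FP}_k$ if and only if $\tilde H_j(L;\mathbb Z)=0$ for $j<k$, and is finitely presented if and only if $L$ is simply connected. For joins we have $A_{L*L'}=A_L\times A_{L'}$.

**Proof of E(a).** Let $F$ be the free group of rank two. The flag complex of $F^m$ is the sphere $S^{m-1}$, so the kernel of $F^m\to\mathbb Z$ is of type $\mathrm{FP}_{m-1}$ but not $\mathrm{FP}_m$.

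Take $Q=\mathbb Z$, $G_1=F$ and $G_2=F^{n-2}$. Let $\pi_1$ send the generators to $-1$, and let $\pi_2$ send them to $1$. Then $\ker\pi_2$ is of type $\mathrm{FP}_{n-3}$. The group $\Pi$ is the kernel of $F^{n-1}\to\mathbb Z$, which is not of type $\mathrm{FP}_{n-1}$. Apply Lemma 8.1. ∎

**Proof of E(b).** Let $C$ be a cycle of length four, and let $K$ be the path obtained from it by deleting one edge. The identity on vertices induces a surjection $p:A_K\to A_C$. The fibre product of
$$A_K\times A_C\xrightarrow{\ p\times1\ }A_C\times A_C\xleftarrow{\ 1\times p\ }A_C\times A_K$$
is isomorphic to $A_K\times A_K$, via $(a,a')\mapsto\bigl((a,p(a')),(p(a),a')\bigr)$.

These maps are compatible with the maps to $\mathbb Z$. Passing to kernels gives surjections
$$G_1=B_{K*C}\longrightarrow Q=B_{C*C}\longleftarrow G_2=B_{C*K},$$
with fibre product $\Pi\cong B_{K*K}$.

The complexes $K*C$ and $K*K$ are contractible. So $G_1$, $G_2$ and $\Pi$ are finitely presented and of type $\mathrm{FP}_\infty$, and $M$ is bi-$\mathrm{FP}_\infty$ by Lemma 8.1.

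On the other hand, $C*C\cong S^3$. So the Schützenberger group $Q$ is finitely presented but not of type $\mathrm{FP}_4$. All the Schützenberger groups of $M$ are finitely presented, so $M$ is finitely presented by [R2]. ∎
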